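# MUTANT KNOTS OF DIFFERENT WEAK GENUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one Conway mutation can change the weak (canonical) genus of a hyperbolic knot by an arbitrarily large amount. This answers a question of Stoimenow. Hence the classical link polynomials, the hyperbolic volume and the double branched cover, even taken together, do not determine the weak genus up to a bounded error.

## 1. Introduction

The genus $g(D)$ of a knot diagram is the genus of the surface that Seifert's algorithm builds from it. Its minimum over the diagrams of $K$ is the *weak*, or *canonical*, genus $\tilde g(K)$. Morton [M1] bounded $\tilde g$ from below by means of the HOMFLY polynomial, and Brittenham [B] by means of the volume. Stoimenow [S1, S2] organized the diagrams of each genus into finitely many series. From these he derived further obstructions, using polynomial values at roots of unity, and found knots for which Morton's inequality is strict (see also [BJ]).

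All these obstructions are blind to mutation. The last question in [S2] asks whether $\tilde g$ itself is. The Seifert genus is not: it is 2 for the Kinoshita–Terasaka knot and 3 for its Conway mutant [G]. But Morton's inequality gives $\tilde g\ge3$ for both. Moreover, a mutation that is visible in a diagram never changes the genus of the diagram. We prove that the answer is nevertheless negative.

**Theorem 1.1.** There is a constant $C$ such that for every integer $d\ge1$ there are infinitely many pairs of hyperbolic knots $K,K'$, related by a single Conway mutation, with
$$\tilde g(K')>\tilde g(K)+d\qquad\text{and}\qquad \tilde g(K)\le Cd^4 .$$

The construction exploits a feature of Seifert's algorithm. One strand can follow another in the opposite direction for any distance at bounded cost in genus, but no third strand can join them. We use such passages to keep the two strings of a tangle far apart in every diagram of small genus. The long string is a trefoil that loops around the short one. After mutation the short string has to be the trefoil, and there is no room for its loop.

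In §2 we translate diagrams into twisted plane graphs. In §3 we show that long twist regions must show up in some surface of small genus. This refines the Dehn filling viewpoint of [B] and [S2, §12]. The knots are built in §4, and their topology is studied in §5. The lower bound is proved in §6, and the theorem and its consequences in §7. We end with questions in §8.

Making a drawing rigid by many parallel edges is a familiar device for crossing numbers of graphs (see, e.g., [CM]). A related phenomenon, a decomposing sphere that is hidden in an optimal position, occurs for knot width [ST, BT].

**Notation.** For a diagram $D$ with $c(D)$ crossings and $n(D)$ Seifert circles, put $\chi(D)=n(D)-c(D)$. For knots, $\chi(D)=1-2g(D)$. As in [S2], a $\bar t_2'$ move replaces a crossing by three crossings of antiparallel strands. It preserves $\chi(D)$.

We view $S^3$ as $S^2\times\mathbb R$ with two points added, and project to $S^2$. Spheres meet graphs transversally and away from vertices. A *local knot* of a spatial graph is a ball that meets the graph in a single knotted interval of an edge.

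## 2. Twisted plane graphs

Let $\Gamma\subset S^2$ be a graph with an integer $m_e$ for each edge $e$. The surface $F(\Gamma,m)$ arises from a thin neighbourhood of $\Gamma$ in $S^2$ by giving the band of $e$ exactly $m_e$ half-twists.

Suppose that objects are attached to an oriented plane arc $\gamma$ from both sides. A second arc *weaves along* $\gamma$ if it runs close to $\gamma$ in the opposite direction, passes each attachment on the free side, and crosses over $\gamma$ whenever it changes sides. If it makes $a$ crossings, they enclose $a-1$ bigons, and these are Seifert circles.

The following is known [H, STV]. We include the short proof.

**Lemma 2.1.** A knot with a diagram of genus $g\ge1$ bounds an orientable surface $F(\Gamma,m)$, where $\Gamma$ is connected and trivalent with $6g-3$ edges.

**Proof.** Replace a short crossing-free piece of a Seifert circle by an overpass weaving along the rest of that circle. The knot is unchanged. If $a$ crossings are created, the circle is replaced by $a+1$ Seifert circles, each bounding an empty thin disc. Thus $\chi$ is unchanged.

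After doing this to all the original circles, the canonical surface has the form $F(\Gamma,m)$. Prune leaves, suppress vertices of valence two, and split vertices of valence above three using untwisted edges. ∎

A *marking* of a knot $K$ is a family of disjoint discs $D_1,\dots,D_r$, $r\ge1$, each meeting $K$ in two points of opposite sign. Performing $n_i$ full twists at $D_i$ gives a series of knots $K(n_1,\dots,n_r)$.

Cut the two strands at each $D_i$, close them by a cap on either side, and join the two caps by an arc through $D_i$. The result is a connected trivalent spatial graph $\Theta$. It consists of disjoint *circles* and $r$ connecting arcs, which we call *bars*. The ends of the bars are *feet*. The knot is recovered by band surgery along the bars, and all knots of the series have the same $\Theta$.

**Definition 2.2.** Let $F=F(\Gamma,m)$ be orientable with connected boundary and $\Gamma$ trivalent. We say that $F$ *displays* $\Theta$ if small discs transverse to $r$ distinct edges of $\Gamma$ give a marking of $\partial F$ with graph $\Theta$.

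In this case, delete the middle segments of these edges to get a graph $\Gamma_0$ and a surface $F_0\subset F$. The circles of $\Theta$ are the components of $\partial F_0$, and the bars are the deleted segments. The feet lie at leaves of $\Gamma_0$, and
$$\chi(F_0)=\chi(F)+r. \tag{1}$$

## 3. Recognizing long twist regions

Consider the following condition on $\Theta$.

**(A)** Every sphere meeting $\Theta$ in at most two points bounds a ball that misses $\Theta$ or meets it in an interval of one edge. If this edge lies on a circle, the interval is unknotted.

We call $\Theta$ *simple* if it satisfies (A) and, in addition:

- it has no local knots;
- $\pi_1(S^3\setminus\Theta)$ is free;
- every sphere meeting it in one point of a bar and two points of circles bounds a ball that meets it in an unknotted tripod.

Let $X$ be the exterior of $K\cup\bigcup_i\partial D_i$, and let $P_i=D_i\cap X$. This is a pair of pants. Cutting $X$ along all $P_i$ gives the exterior $X_\Theta$ of $\Theta$. Its boundary consists of a copy of some $P_i$ around each vertex and a meridional annulus around each edge.

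We use Thurston's Dehn filling theorem in the following form [BP, Chapter E]. Fill cusps of a finite volume hyperbolic manifold along slopes tending to infinity. The result is eventually hyperbolic, and the cores are geodesics whose lengths tend to zero. All other primitive closed geodesics have lengths bounded away from zero.

**Lemma 3.1.** Suppose that $\Theta$ satisfies (A).

1. $X$ is irreducible, and its JSJ piece $X_0$ containing $\partial N(K)$ is hyperbolic.
2. Each $P_i$ contains a pair of pants $P_i^0$, properly embedded in $X_0$, with the same two meridional cuffs. The third cuffs $\lambda_i$ lie on distinct boundary tori $T_i$ of $X_0$.
3. If all $|n_i|$ are large, the JSJ piece adjacent to $K(n_1,\dots,n_r)$ is a hyperbolic filling of $X_0$ along some of the $T_i$, with slopes tending to infinity.
4. If $\Theta$ is simple, then $X_0=X$.

**Proof.** A compression of $\bigcup P_i$ would give a sphere meeting $\Theta$ once, contrary to (A). Also $X_\Theta$ is irreducible, because $\Theta$ is connected. Hence $X$ is irreducible.

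Put the JSJ tori in minimal position with respect to $\bigcup P_i$. A torus $T$ that meets the pants is cut into annuli. Their boundary curves are parallel to cuffs, so they are meridians of edges of $\Theta$. By (A), the two boundary curves of each annulus belong to the same edge. If the corresponding interval is unknotted, the annulus is boundary parallel, and by minimality it runs along that whole edge.

A meridian of a circle edge continues across $P_i$ as a meridian of a circle edge. A meridian of a bar continues as a meridian of the same bar. In the first case $T$ could be pushed into a collar of $\partial N(K)$, which is impossible. So $T$ meets only one $P_i$, in curves parallel to $\partial D_i$. This proves (2).

If $\Theta$ is simple, the second case would also make $T$ peripheral. All JSJ tori then lie in $X_\Theta$, whose group is free, so there are none. This proves (4).

Suppose that $X_0$ is Seifert fibred. Its base is orientable, as $X_0\subset S^3$. The essential surface $P_1^0$ is horizontal, so its two cuffs on $\partial N(K)$ are coherently oriented. But $D_1$ meets $K$ with opposite signs. Hence $X_0$ is hyperbolic.

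For (3), note that the annulus $P_i\setminus P_i^0$ does not return to $X_0$, since $X_0$ has no essential annuli. Thus a boundary torus of $X_0$ other than $\partial N(K)$ and the $T_i$ cuts off a part of $S^3$ containing no $\partial D_i$. This part is a nontrivial knot exterior. The part cut off by $T_i$ is a nontrivial knot exterior or a solid torus. In the latter case $\lambda_i$ is a longitude, because it bounds a disc outside. Twisting at $D_i$ reglues this part by $n_i$ Dehn twists along $\lambda_i$. Now apply Thurston's theorem to the solid tori. ∎

**Proposition 3.2.** Let $\Theta$ be simple and put $K_\nu=K(\nu,\dots,\nu)$. For large $\nu$ these knots are hyperbolic, and the lengths of their shortest geodesics tend to zero. If $\tilde g(K_\nu)\le G$ for infinitely many $\nu$, then a surface of genus at most $G$ displays $\Theta$.

**Proof.** The first claim follows from Lemma 3.1.

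For the second, apply Lemma 2.1 and pass to a subsequence. We get $K_\nu=\partial F(\Gamma,m(\nu))$ for a fixed $\Gamma$, with orientable surfaces of genus at most $G$. We may assume that each coordinate of $m(\nu)$ is constant, or tends to $\pm\infty$ with constant parity. Among all such presentations of subsequences, choose one with the fewest non-constant coordinates. There is at least one, since infinitely many of the knots are distinct. Mark the corresponding edges, and let $\Theta^*$ be the graph of this marking.

We check (A) for $\Theta^*$. A sphere meets each circle an even number of times, so there are four cases with nonempty intersection.

- *One point, on a bar.* Twists at this bar can be removed by rotating one side of the sphere. Its coordinate can be made constant, contrary to our choice.
- *Two points on different bars.* Rotating one side transfers full twists from one bar to the other. Again one coordinate can be made constant, and a further subsequence contradicts our choice.
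- *Two points on the same bar.* As $\Theta^*$ is connected, one side contains only the interval between them.
- *Two points on a circle.* The knots $K_\nu$ are prime, so along a subsequence one fixed side is an unknotted arc. We can freeze the coordinates on that side at their values for one $\nu$. By our choice, that side contains no bars.

So Lemma 3.1 applies to $\Theta^*$ and gives a piece $X_0^*$. As $K_\nu$ is hyperbolic, its whole exterior is a long filling of $X_0^*$. It is also a long filling of $X$. By Mostow–Prasad rigidity and Waldhausen's theorem, the identification of these two fillings is isotopic to an isometry. For large $\nu$ it therefore matches the cores. We may thus identify $X_0^*$ with $X$.

The marking of $\Gamma$ now provides disjoint essential pants $Q_1,\dots,Q_r$ in $X$. Each $Q_i$ has two meridional cuffs and one cuff on $T_i$. The latter has slope $\lambda_i$, since only one slope bounds a disc in the complement in $S^3$ of the $i$-th core.

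By Adams [A], an essential pair of pants in $X$ is isotopic to a totally geodesic one. Two distinct such surfaces intersect in simple geodesics. Pants contain no simple closed geodesics, and ours have parallel slopes on every common cusp. So the geodesic representatives of all $P_i$ and $Q_i$ are pairwise equal or disjoint.

If $Q_i$ is disjoint from all $P_j$, it lies in $X_\Theta$. It then caps off to a sphere meeting $\Theta$ in one bar point and two circle points. Since $\Theta$ is simple, $Q_i$ is parallel to some $P_j$, and its third cuff shows that $j=i$. Hence the two systems of pants are isotopic, and $\Theta^*=\Theta$. ∎

## 4. The construction

### 4.1. The plan

Take the graph of a cube with a pyramid on one face, embedded in $S^2$. Its vertices are $u_j,v_j$ ($j\bmod 4$) and $w$. Its edges are $u_{j-1}u_j$, $v_{j-1}v_j$, $u_jv_j$ and $v_jw$. Its faces are
$$N=u_1u_2u_3u_4,\qquad M_j=u_{j-1}u_jv_jv_{j-1},\qquad J_j=v_{j-1}v_jw .$$
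For $j=1,2,3$, subdivide $u_{j-1}u_j$ and $v_{j-1}v_j$ once each. Call the result $H$. It is a subdivision of a 3-connected graph. By Whitney's theorem, every embedding of $H$ in $S^2$ has the same face cycles.

Draw five disjoint oriented simple arcs, the *carriers*, which visit the faces as follows:
$$
\begin{aligned}
c_0&:\ J_1,J_2,J_3,J_4,J_1,\\
c_j&:\ J_j,M_j,N,M_j,J_j\qquad(j=1,2,3),\\
c_4&:\ J_4,M_4,N.
\end{aligned}
$$
They avoid the four edges $u_jv_j$ and cross each of the other 18 edges exactly once.

### 4.2. The spatial graph

Fix $k\ge5$. A *grid* is the product of a cycle and a path, each with $10k$ vertices, drawn in a disc with concentric cycles and radial paths. It is bipartite and 3-connected. We turn its vertices into *small circles*, oriented oppositely in the two colour classes, and its edges into bars.

We choose the ends of all further bars so that the two strands joined by a bar are parallel, as they are at a smoothed crossing. This only prescribes the colour of the small circles involved.

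*The lower level*, at height 0. Replace every vertex of $H$ by a grid. Replace every edge by a *bundle* of $k$ parallel arcs, which end at the outer ends of distinct radial paths. The arcs along $u_jv_j$ are bars. Every other arc is cut by a carrier into two bars, whose feet on the carrier we move slightly apart. The interval of the carrier between these feet is a *passage*. So each crossed bundle has $k$ disjoint passages.

*The upper level*, at height 2. For $j=1,\dots,4$, take an arc whose projection weaves along $c_j$. Join its ends to those of $c_j$ by two vertical segments, the *posts*. This closes $c_j$ to a circle $L_j$. Put one more grid at height 2 over $N$, away from the carriers. Join it to each of the four upper arcs by $k$ bars, starting from distinct radial paths and without crossings in the projection.

Seven posts stand over faces $J_j$. The eighth, which we call $t$, stands over $N$.

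*The tangle.* Choose a simple closed curve $\ell$ through $J_1,\dots,J_4$ that follows $c_0$ across its four bundles. In each $J_j$, let it pass between the ends of $c_j$ and the bundles crossed by $c_j$. Let $E$ be the disc bounded by $\ell$ that contains $N$, slightly enlarged. We place the ends of $c_0$ in $E$. The ball
$$B=E\times[\tfrac12,\tfrac32]$$
meets the graph constructed so far only in $t$.

At height 1 over $J_1$, put the two-string braid $\sigma^3$ along $\ell$. Join its two inner ends by an arc going once around $\ell$, which weaves along $c_0$ at the four bundles. Join its outer ends to the ends of $c_0$ by descending arcs over $E\cap J_1$, in such a way that the new arc runs against $c_0$. This new arc $s$ closes $c_0$ to a circle $L_0$. In $B$, the string $s$ is a trefoil arc, and $t$ passes through its loop.

We call $L_0,\dots,L_4$ the *large circles*.

### 4.3. The knots

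Inserting a crossing along every bar gives an oriented link diagram. Suppose that it has several components. Since our graph is connected, some inserted crossing involves two different components. Doubling the corresponding bar merges them. Repeat this until we have a knot diagram $D$.

Let $\Theta$ be the final graph, with $q$ circles and $r$ bars. Let $K_\nu$ be the knot obtained by $\nu$ moves $\bar t_2'$ at each of the $r$ inserted crossings. Then
$$\tilde g(K_\nu)\le g(D). \tag{2}$$

**Lemma 4.1.** There is an integer $\delta\ge0$, independent of $k$, with $\chi(D)\ge q-r-\delta$. Moreover $g(D)=O(k^2)$.

**Proof.** Consider the diagram of the circles alone. The $q-5$ small circles have no crossings. At each of the 18 crossed bundles, the weaving produces one more crossing than it produces bigon Seifert circles. The number of remaining crossings is bounded independently of $k$. So this diagram has $\chi\ge q-\delta$.

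The bars have no crossings in the projection, and inserting a crossing along one lowers $\chi$ by one. There were $O(k^2)$ bars at first, hence $O(k^2)$ components and $O(k^2)$ doublings. ∎

Of the three mutation involutions of $B$, one exchanges the points where $s$ and $t$ enter $B$. It also exchanges the points where they leave. Apply it to get a graph $\Theta'$ and knots $K'_\nu$.

As abstract graphs, $\Theta'$ and $\Theta$ agree, and we keep the names of their parts. We write $s',t'$ for the arcs that replace $s,t$. Inside $B$, the string $t'$ is now a trefoil arc, and $s'$ by itself is unknotted.

## 5. The topology of the mutant graph

**Lemma 5.1.**

1. Let $Z$ be a cycle of $\Theta'$ that avoids $s'$ and contains exactly two posts. It is a trefoil if one of them is $t'$, and is unknotted otherwise.
2. Let $Y\subset\Theta'$ be a subgraph that contains $s'$, $t'$ and another post, and meets each level in a connected set. Then $\pi_1(S^3\setminus Y)$ is free, and $Y$ has no local knot on any of its cycles.

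**Proof.** (1) The cycle consists of a simple path in each level and two posts. With straight posts it has bridge number one. Using $t'$ adds a trefoil summand.

(2) First consider the tangle in $B$, whose group is not affected by the mutation. Let $x,y$ be the outer and inner meridians at the entrance of the braid, and let $z$ be a meridian of $t$. The inner meridian at the exit is $axa^{-1}$ for some word $a$ in $x,y$. The Wirtinger presentation reduces to
$$\langle x,y,z\mid y=(za)\,x\,(za)^{-1}\rangle .$$
This group is free on $x$ and $za$.

The sphere with the other posts of $Y$ removed is $E$ with bands attached. So the exterior of $Y$ between the levels is the tangle exterior with 1-handles attached. The balls above and below are glued to it along discs, because $Y$ meets each level in a connected set. Hence the group is free.

The meridian of an edge on a cycle has infinite order in homology. So the group of a local knot on that edge would embed in this free group, which is impossible. ∎

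**Lemma 5.2.** The graph $\Theta'$ is simple.

**Proof.** Every edge lies on a cycle. So Lemma 5.1(2) gives freeness and the absence of local knots.

Take a sphere that meets $\Theta'$ in at most two points, or in one bar point and two circle points. Either it cuts no circle and at most two bars, or it cuts one circle $c$ and at most one bar. By 3-connectedness, the uncut circles of any one grid lie on the same side of it. Adjacent lower grids are joined by $k$ disjoint paths, so they lie on the same side. So do the uncut large circles, and then also the upper grid.

The other side thus contains at most an interval of $c$ and pieces of bars. Each foot on that interval belongs to a bar that is cut. Hence this side is empty, an interval of an edge, or a tripod at a vertex $x$. It remains to show that the tripod is unknotted.

The edges lying entirely in one level form a 2-connected graph, and at least two edges at $x$ are of this kind. Choose a cycle in that level through two of them. Extend the third edge to a path that ends on this cycle away from $x$ and leaves the level at most once. We can avoid $s'$ and $t'$, unless the third edge itself contains one of them.

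We obtain a theta-curve. It consists of a cycle on a sphere and, after a small push, an arc in a complementary ball. This arc is unknotted or a trefoil arc. So the theta-curve is trivial, or trivial with a local trefoil.

By the uniqueness of prime decompositions of theta-curves [MT], a vertex summand of such a theta-curve is again trivial, or trivial with a local trefoil. Our tripod is such a summand, and $\Theta'$ has no local knots. ∎

## 6. Surfaces displaying the mutant graph

**Proposition 6.1.** Let $\Delta\ge1$ be an integer, $p=2\Delta+4$ and $k=229p^2$. If $F(\Gamma,m)$ displays $\Theta'$, then $\chi(F_0)<q-\Delta$.

Throughout this section we assume, to the contrary, that $q-\chi(F_0)\le\Delta$.

A component of $F_0$ with genus $h$ and $b$ boundary circles contributes $2h+2b-2$ to $q-\chi(F_0)$. Unless it is a disc, this is at least each of $b$, $2h$ and $2h+b-1$. Call a circle *good* if it bounds a disc component of $F_0$. Then
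$$\#\{\text{circles that are not good}\}\le\Delta,\qquad 2\operatorname{genus}(F_0)\le\Delta,\qquad b_1(\Gamma_0)\le\Delta. \tag{3}$$

In each grid, some concentric cycle and all but at most $\Delta$ radial paths consist of good circles. Take these paths and this cycle less one edge. The corresponding components of $\Gamma_0$ and the bars between them form a tree in $\Gamma$.

To the tree of the upper grid add four bars, one leading to each of $L_1,\dots,L_4$. We call the result the *spider*, and its four feet on the $L_j$ its *tips*. Contract each tree of a lower grid to a point. The quotient of $S^2$ is again a sphere, and we identify these points with the vertices of $H$. In this section, projections are those given by $F(\Gamma,m)$.

### 6.1. Recovering the plan

**Lemma 6.2.** There is an embedding of $H$ on these vertices with the following properties.

1. The projections of the large circles avoid the vertices and the edges $u_jv_j$. Together they cross each other edge at most twice.
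2. For each crossed bundle and each of the two adjacent faces, some passage has both its feet and both its bars in that face. These bars end at vertices of $H$.
3. The spider lies in a single face.

**Proof.** Let $\Gamma_1$ be the union of the components of $\Gamma_0$ along which a large circle runs. It is disjoint from the trees of the grids.

*Step 1: disjoint paths.* Each passage is an interval of $\partial F_0$ and traces a connected subgraph of $\Gamma_1$. Say that two passages *conflict* if their traces meet.

A vertex disc of $F_0$ meets $\partial F_0$ in at most three corners. So the conflicts can be drawn as non-crossing arcs in these discs. After contracting the passages, the simple graph of conflicts embeds in the closed surface obtained by capping off $F_0$. It has $18k$ vertices. By Euler's formula and (3), it has at most $54k+3\Delta\le57k$ edges.

In each crossed bundle, at least $k-2\Delta\ge k/2$ passages have both bars ending on our trees. Choose $p$ of them at random in each bundle. The expected number of conflicts is at most $57k(2p/k)^2<1$. So some choice has no conflict.

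Each chosen passage gives a path between two vertices of $H$, made of its two bars and a path in its trace. For each edge $u_jv_j$, choose one bar joining the two trees. All these paths have disjoint interiors and miss the spider.

*Step 2: a bottleneck in each bundle.* Let $xy$ be a crossed edge. Its $p$ paths divide the sphere into $p$ bigons. Since $H\setminus\{x,y\}$ stays connected once the edge $xy$ is removed, all other vertices and all other chosen paths lie in one of these bigons. The remaining bigons form a disc. The discs for different edges meet only at vertices of $H$.

The spider lies in at most one bigon. Hence there are $\Delta+2$ consecutive paths $A_1,\dots,A_{\Delta+2}$ that span a subdisc $R$ missing the spider.

Suppose that $\Gamma_1\cap R$ contains two edge-disjoint paths from $A_1$ to $A_{\Delta+2}$. Trim them so that only their ends lie on $\partial R$. They are then vertex-disjoint, since valences are at most three. Each of them meets every $A_i$. So we get $\Delta+2$ disjoint rungs between them in $\Gamma_1$. This gives $b_1(\Gamma_1)\ge\Delta+1$, contrary to (3).

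By Menger's theorem, at most one edge is needed to separate $A_1$ from $A_{\Delta+2}$ in $\Gamma_1\cap R$. Following the frontier of the part attached to $A_1$, we find an arc from $x$ to $y$ in the interior of $R$ that meets $\Gamma_1$ at most once.

These arcs and the four chosen bars embed $H$. Only two strands of $\partial F_0$ run along an edge of $\Gamma_1$, which gives (1). The paths $A_1$ and $A_{\Delta+2}$ give (2), and (3) holds by the choice of $R$. ∎

By Whitney's theorem we may again call the faces $N,M_j,J_j$. The discs $S_j=M_j\cup J_j$ are the *sectors*. By Lemma 6.2(2), a carrier visits both faces adjacent to an edge while it passes through the feet of that bundle.

### 6.2. The routes of the large circles

**Lemma 6.3.** The spider lies in $N$. The circles $L_1,L_2,L_3$ cross $\partial N$ exactly four times each, $L_4$ crosses it exactly twice, and $L_0$ misses $N$.

**Proof.** Suppose that the spider lies in $S_j$. Then each of the five large circles visits both $S_j$ and its complement. This takes at least ten crossings with $\partial S_j$. But $\partial S_j$ has at most four crossed edges, which allow only eight. So the spider lies in $N$.

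For $j\le3$, the circle $L_j$ visits in cyclic order $J_j$ (first bundle), $N$ (second and third bundles), $J_j$ (fourth bundle) and $N$ (its tip). So it crosses $\partial N$ at least four times. The circle $L_4$ visits $J_4$ and $N$, so it crosses at least twice.

This makes 14 crossings, which is all that the seven edges of $\partial N$ allow. Hence these counts are exact. The circle $L_0$ visits $J_1$ and cannot enter $N$. ∎

### 6.3. Proof of Proposition 6.1

For each of the seven edges of $\partial N$, take a passage whose feet and bars lie in $N$. By the exact counts, the whole passage projects into $N$. Join these passages by their bars and by paths through the lower trees. This gives a cycle $\omega$ in the lower level of $\Theta'$.

Enlarge $N$ slightly at its vertices and undo the contractions. We obtain a disc $N^+$ that contains the projections of $\omega$ and of the spider. The counts of Lemma 6.3 remain valid for $N^+$.

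Each of the eight posts lies on an arc of its large circle that joins $\omega$ to a tip of the spider. By the exact counts, the arc through $t'$ stays over $N^+$. Each of the other seven arcs leaves $N^+$ exactly once, along a subarc that visits the face $J_j$ of its circle $L_j$. Call these subarcs $\tau_1,\dots,\tau_7$. We regard them as strings in the ball over $S^2\setminus N^+$.

*Each $\tau_i$ is a trefoil arc.* Form a cycle $Z$ from the arc containing $\tau_i$, the arc through $t'$, a path in $\omega$, and a path through the spider (which is trivial if the two tips coincide). By Lemma 5.1(1), $Z$ is a trefoil.

The string $\tau_i$ contains a foot in $J_j$ whose bar leads to $v_{j-1}$ or $v_j$. Follow this bar, pass through the tree of that vertex, and continue to $c_0$ along a bar given by Lemma 6.2(2). This path $\rho$ lies in the lower level of $\Theta'$, and its projection misses $N^+$.

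The graph $Y=Z\cup\rho\cup L_0$ satisfies the hypotheses of Lemma 5.1(2). Since $L_0$ misses $N^+$, the ball over $N^+$ meets $Y$ only in the arc $Z\setminus\tau_i$. This arc is therefore unknotted. Hence $\tau_i$ is a trefoil arc.

*Two of the $\tau_i$ lie in different sectors.* The four edges $v_jw$ allow eight crossings in all. The circle $L_0$ visits all four sectors without entering $N$, so it uses at least four of them. Thus at least three of the seven strings stay within their own sector. Each sector owns at most two strings. So two strings, say $\tau_1$ and $\tau_2$, stay in different sectors.

Join the arcs containing $\tau_1$ and $\tau_2$ through $\omega$ and through the spider. The resulting cycle meets the ball over the part of the first sector outside $N^+$ exactly in $\tau_1$. So it has a trefoil summand. But it contains exactly two posts and avoids $s'$ and $t'$, so it is unknotted by Lemma 5.1(1). This contradiction proves the proposition. ∎

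## 7. Proof of the theorem and consequences

**Proof of Theorem 1.1.** Put $\Delta=\delta+2d$ and choose $k$ as in Proposition 6.1. By Lemma 5.2 and Proposition 3.2, the knots $K'_\nu$ are hyperbolic for large $\nu$, and infinitely many of them are distinct. A mutant of a hyperbolic knot is hyperbolic, with the same volume [R]. So the $K_\nu$ are hyperbolic too.

Suppose that $\tilde g(K'_\nu)\le g(D)+d$ for infinitely many $\nu$. By Proposition 3.2, a surface $F$ of genus at most $g(D)+d$ displays $\Theta'$. By (1) and Lemma 4.1,
$$\chi(F_0)=\chi(F)+r\ \ge\ \chi(D)-2d+r\ \ge\ q-\Delta .$$
This contradicts Proposition 6.1. Together with (2), we obtain for all large $\nu$
$$\tilde g(K'_\nu)>g(D)+d\ge\tilde g(K_\nu)+d .$$
Finally $k=O(d^2)$, so $g(D)=O(d^4)$. ∎

**Corollary 7.1.** No mutation invariant determines the weak genus of hyperbolic knots up to a bounded error. Every mutation invariant lower bound for $\tilde g$ has unbounded defect on hyperbolic knots. ∎

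This applies to the HOMFLY, Kauffman and coloured Jones polynomials, the volume and the double branched cover, all taken together (see [M2]). In particular, it applies to any combination of Morton's inequality, Brittenham's volume bound and the root of unity tests of [S2].

**Corollary 7.2.** For every $d$ there is a hyperbolic knot $K$ with a Conway sphere that cannot be seen in any diagram of genus at most $\tilde g(K)+d$ as a circle meeting the diagram in four points.

**Proof.** Mutation along such a circle preserves the crossings, the closed Seifert circles on either side, and the pairing of the four points by Seifert arcs. So it preserves the genus of the diagram. Apply this to $K_\nu$ and $\partial B$. ∎

## 8. Questions

Our examples have very large genus, and the compactness argument of §3 gives no explicit value of $\nu$.

**Question 8.1.** What is the least weak genus of a knot with a mutant of different weak genus? Can it be two?

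The gap in Theorem 1.1 is at least of order $\tilde g^{1/4}$. We do not know the true order.

**Question 8.2.** Is there a constant $A$ with $\tilde g(K')\le A\,\tilde g(K)$ whenever $K$ and $K'$ differ by one mutation? Can the difference grow linearly in $\tilde g(K)$?

**Question 8.3.** If $\tilde g(K)$ equals the Seifert genus of $K$, do all mutants of $K$ have the same weak genus?
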